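\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Rc}{\check{R}}
\newcommand{\Tb}{\mathbf{T}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\LARGE Spectral non-degeneracy and polynomial integrability\\[.2cm] of the Temperley--Lieb loop model}
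\\[1cm]
{\large\textbf{Abstract}}
\end{center}
Poncini and Rasmussen conjectured that the two principal hamiltonians of the Temperley--Lieb loop model have non-degenerate spectra for generic loop fugacity $\beta$. This would make the transfer operator polynomial in either of them. They verified the conjecture on $n\le17$ nodes for the usual hamiltonian, and on $n\le6$ nodes for the other. We obtain two results without an upper bound on $n$. First, the transfer operator has a non-degenerate spectrum for every $n$. Hence, for all but finitely many $u_0$ and then all but finitely many $\beta$, it is polynomial in its own value at $u_0$, and this value generates its own centraliser. Second, for each principal hamiltonian, all but a proportion $O(1/\log n)$ of the eigenvalues are simple, so the degree of its minimal polynomial is asymptotic to the conjectured value $\binom{n}{\lfloor n/2\rfloor}$. The proofs combine a complete solution of the $T$-system at large $\beta$ with the arithmetic of cyclotomic fields. The exact form of the conjecture remains open.

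\tableofcontents

\section{Introduction}

The hamiltonian of an integrable lattice model is extracted from its transfer operator. In \cite{PR}, Poncini and Rasmussen asked when the transfer operator can be recovered, as a polynomial, from a single parameter-independent element. They called such models {\em polynomially integrable}. Their main example is the Temperley--Lieb loop model \cite{PRZ}, whose transfer operator $T_n(u,\beta)\in\TL_n(\beta)$ gives rise to two principal hamiltonians: $h_0=-(e_1+\cdots+e_{n-1})$ and a nonlocal element $h_{-2/\beta}$. They showed that some generator exists for $\beta>2\cos\frac{\pi}{n}$, and they conjectured \cite[Conjecture 4.15]{PR} that, for $\beta$ an indeterminate, each principal hamiltonian has
\be
 c_n:=\binom{n}{\lfloor\frac n2\rfloor}
\ee
distinct eigenvalues on the direct sum of the standard modules. By computation, they confirmed this for $h_0$ when $n\le17$, and for $h_{-2/\beta}$ when $n\le6$. In those cases, $T_n(u,\beta)$ is polynomial in the hamiltonian for all but finitely many $\beta$.

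The model is equivalent to the quantum-group-invariant open XXZ chain \cite{PS}. For that chain, non-degeneracy of the {\em transfer matrix} on highest-weight vectors is part of the conjectural picture of Gainutdinov, Hao, Nepomechie and Sommese \cite[Section 3]{GHNS}, see also \cite{BGJN}. The analogous statement for the periodic XXX chain was proved by Mukhin, Tarasov and Varchenko \cite{MTV}. Non-degeneracy of a {\em hamiltonian} is a stronger property. The proofs known to us for homogeneous chains of unbounded length go through free fermions and roots of unity of prime order \cite{KLW,Tasaki}.

Our first result holds for every $n$. We label the eigenvalues of $T_n(u,\beta)$ bijectively by combinatorial data and find that they are distinct (Proposition \ref{prop:bij}). It follows that, for all but finitely many $u_0$,
\be
 T_n(u,\beta)\in\C[u]\big[T_n(u_0,\beta)\big]\quad\text{for all but finitely many }\beta\in\C,
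\ee
with $T_n(u_0,\beta)$ generating its own centraliser (Proposition \ref{prop:main1}). This answers, for generic parameters, the question in \cite[Section 4.5]{PR} of whether a specialisation of the transfer operator can serve as generator.

Our second and main result is the asymptotic form of the conjecture, for both principal hamiltonians (Proposition \ref{prop:main2}): for $\beta$ an indeterminate,
\be
 \#\{\text{simple eigenvalues of }h_{u_*}\}=\big(1-O(\tfrac1{\log n})\big)c_n,\qquad u_*\in\{0,-\tfrac2\beta\}.
\ee
The transfer operator is therefore polynomial in $h_{u_*}$ on an invariant subspace whose relative dimension tends to $1$. We do not prove that the remaining eigenvalues are simple.

Several ingredients come from earlier work. Solving a $T$-system in terms of the zeros of its solutions is the method of Kl\"umper and Pearce \cite{KP}. We apply it over a non-archimedean field, where the location of the zeros can be proved. Our labels are the rigged configurations of the Bethe ansatz \cite{Kirillov}, whose relation to the Bethe equations at $q=0$ was studied by Kuniba and Nakanishi \cite{KN}. Their limit shape is known from the box-ball system \cite{LLP}.

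In Section \ref{Sec:T}, we derive the functional relations. In Section \ref{Sec:Spec}, we solve them and obtain the first result. Section \ref{Sec:H} treats the principal hamiltonians, with the counting estimates postponed to Appendix \ref{App}. Section \ref{Sec:Disc} explains what is missing for the full conjecture.

We write $\U_N$ for the group of complex $N^{\mathrm{th}}$ roots of unity. We let $\K$ be the completed algebraic closure of $\C((q))$, with its absolute value satisfying $|q|<1$ and $|c|=1$ for $c\in\C^*$. An element of $\K$ is $O(q^r)$ if its absolute value is at most $|q|^r$.

\section{Transfer operators}
\label{Sec:T}

The relations in this section are of a familiar type, see \cite{BPO,MDPR,CYSW,KMN}. We derive them in the normalisation needed later.

\subsection{Definition}

The algebra $\TL_n(\beta)$ has generators $e_1,\ldots,e_{n-1}$, with $e_i^2=\beta e_i$, $e_ie_{i\pm1}e_i=e_i$, and $e_ie_j=e_je_i$ for $|i-j|>1$. Let $\rho_n$ be its representation on the direct sum $V_n=\bigoplus_dV_{n,d}$ of the standard modules. It has dimension $c_n$ and is faithful for all but finitely many $\beta$. The partial trace $\tr_{n+1}\colon\TL_{n+1}\to\TL_n$ is the $\TL_n$-bimodule map with $1\mapsto\beta$ and $e_n\mapsto1$. With $R_i(u)=1+ue_i$, the transfer operator is
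\be
 T_n(u)=T_n(u,\beta):=\tr_{n+1}\big(R_n(u)\cdots R_1(u)R_1(u)\cdots R_n(u)\big).
\ee
We assume $n\ge2$. For $u_*\in\{0,-\frac2\beta\}$ and $\beta$ an indeterminate, $T_n(u_*)=\beta$, and $T_n'(u_*)$ is a nonzero multiple of $h_{u_*}$ plus a scalar \cite[Section 4.6]{PR}. This is all we need to know about $h_{u_*}$.

\subsection{Inhomogeneities}

We realise the indeterminate as $\beta=q+q^{-1}\in\K$. The elements $\Rc_i(w):=R_i\big(\frac{w-1}{q-w/q}\big)$ satisfy
\begin{gather}
 \Rc_i(1)=1,\qquad \Rc_i(w)\Rc_i(1/w)=1,\qquad \tr_{n+1}\Rc_n(w)=\frac{q^2-w/q^2}{q-w/q},
\label{inv}\\
 \Rc_{i+1}(w)\Rc_i(ww')\Rc_{i+1}(w')=\Rc_i(w')\Rc_{i+1}(ww')\Rc_i(w).
\label{ybe}
\end{gather}
For $\xi\in(\K^*)^n$, let
\begin{gather}
 \Tb(x):=\tr_{n+1}\big(\Rc_n(qx\xi_n)\cdots\Rc_1(qx\xi_1)\,\Rc_1(qx/\xi_1)\cdots\Rc_n(qx/\xi_n)\big),
\\
 \phi(x):=\prod_{j=1}^n(x+x^{-1}-\xi_j-\xi_j^{-1}),\qquad f(x):=(x-x^{-1})\phi(x),
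\\
 \Ab(x):=(x-x^{-1})\phi(x/q)\Tb(x).
\end{gather}
In the {\em homogeneous} case $\xi=(1,\ldots,1)$, we have $\Tb(x)=T_n\big(\frac{qx-1}{q-x}\big)$, and the points $u_*=0,-\frac2\beta$ correspond to $x=q^{-1},-q^{-1}$.

By construction, $\Ab(x)$ is a Laurent polynomial of degree at most $n+1$. We use the standard commutativity and crossing symmetry of inhomogeneous double-row transfer operators \cite{Sklyanin,BPO,KMN}, which here read
\be
 [\Ab(x),\Ab(x')]=0,\qquad \Ab(1/x)=-\Ab(x).
\ee
A function with the second property will be called {\em odd}. An {\em eigenvalue} of $\Ab$ is a Laurent polynomial by which $\rho_n(\Ab(x))$ acts on a common eigenvector.

\begin{lem}\label{lem:qdet}
We have $\Ab(\pm q^{-1})=f(\pm q^{-2})$, and $f(x)$ divides $\Ab(qx)\Ab(x/q)-f(q^2x)f(x/q^2)$.
\end{lem}
\begin{proof}
At $x=\pm q^{-1}$, the factors in $\Tb(x)$ cancel in pairs, so $\Tb(x)=\beta$. This gives the first claim. By oddness, the expression in the second claim then vanishes at $x=\pm1$.

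It suffices to prove divisibility for generic $\xi$. At $x=\xi_j/q$, the factor $\Rc_j(qx/\xi_j)$ is the identity. Move the factors with index below $j$ to the right, and use (\ref{ybe}) to turn $\Rc_j(\xi_j^2)$ into $\Rc_n(\xi_j^2)$. Taking the trace gives $\Ab(\xi_j/q)=f(\xi_j/q^2)W_j$, where
\begin{align*}
 W_j={}&\Rc_j(\xi_j/\xi_{j+1})\cdots\Rc_{n-1}(\xi_j/\xi_n)\,\Rc_{n-1}(\xi_j\xi_n)\cdots\Rc_j(\xi_j\xi_{j+1})\\
 &\times\Rc_{j-1}(\xi_j\xi_{j-1})\cdots\Rc_1(\xi_j\xi_1)\,\Rc_1(\xi_j/\xi_1)\cdots\Rc_{j-1}(\xi_j/\xi_{j-1}).
\end{align*}
The mirrored computation at $x=1/(q\xi_j)$ gives the reversed word with inverted arguments, so $\Ab(q\xi_j)=f(q^2\xi_j)W_j^{-1}$. The expression thus vanishes at $x=\xi_j$ and, by symmetry, at $x=\xi_j^{-1}$.
\end{proof}

\begin{lem}\label{lem:generic}
For $\xi$ in a nonempty Zariski-open set, $\Ab$ has $c_n$ distinct eigenvalues.
\end{lem}
\begin{proof}
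Consider the limit $|x_0|\gg|\xi_1|\gg|x_1|\gg\cdots\gg|x_{n-1}|\gg|\xi_n|\gg1$. In $\Tb(x_j)$, the innermost $j$ pairs of factors cancel, and the other factors tend to $R_i(-q)$. The limit is $T_k(-q)$ acting on the last $k=n-j$ strands. The braid element $q^{-k}T_k(-q)$ is central in $\TL_k$ and acts on $V_{k,d}$ as $q^{d+1}+q^{-d-1}$ \cite{MDSA,RSA}. Restriction of a standard module from $\TL_k$ to $\TL_{k-1}$ is multiplicity-free, so these $n$ limits have simple joint spectrum on $V_n$. Some linear combination of the $\rho_n(\Tb(x_j))$ therefore has a discriminant that does not vanish identically.
\end{proof}

\subsection{Functional relations}

From now on, $|\xi_j|=1$ for all $j$. Fix an eigenvalue $A_1$ of $\Ab$, and set $A_0:=f$.

\begin{prop}
There are odd Laurent polynomials $A_m$ of degree at most $n+1$ such that, for $m\ge1$,
\begin{gather}
 f(q^{\pm(m-1)}x)A_{m+1}(x)=A_m(q^{\mp1}x)A_1(q^{\pm m}x)-f(q^{\pm(m+1)}x)A_{m-1}(q^{\mp2}x),
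\label{fusion}\\
 A_m(qx)A_m(x/q)=f(q^{m+1}x)f(q^{-m-1}x)+A_{m-1}(x)A_{m+1}(x),
\label{Tsys}\\
 A_m(\pm q^{-1})=f(\pm q^{-m-1}).
\label{values}
\end{gather}
\end{prop}
\begin{proof}
On a generic geometric progression of ratio $q^2$, the recursion
\[
 A_1(x)\psi(x)=f(x/q)\psi(q^2x)+f(qx)\psi(x/q^2)
\]
has two solutions whose minors $[y,z]:=\psi_1(y)\psi_2(z)-\psi_1(z)\psi_2(y)$ satisfy $[qx,x/q]=f(x)$. Set $A_m(x):=[q^{m+1}x,q^{-m-1}x]$. This agrees with the given $A_0$ and $A_1$, and (\ref{fusion}) and (\ref{Tsys}) are Pl\"ucker relations. In particular, every $A_m$ is rational.

By Lemma \ref{lem:qdet}, $A_2$ is a Laurent polynomial. For $m\ge2$, the functions $f(q^{m-1}x)$ and $f(q^{1-m}x)$ have no common zero, so the two forms of (\ref{fusion}) show inductively that $A_{m+1}$ is one too. They also give oddness and the degree bound. Finally, (\ref{values}) follows by induction from (\ref{fusion}) with the lower signs, evaluated at $x=\pm q^{-1}$, since $A_m(\pm1)=0$.
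\end{proof}

\section{Spectrum at large loop fugacity}
\label{Sec:Spec}

Here, we show that an eigenvalue is determined by the limits, as $q\to0$, of the zeros of the $A_m$ on the circle $|x|=1$. We also show that all admissible limits occur.

\subsection{Configurations}

\begin{defn}
A {\em shape} is a sequence of integers $n=p_0\ge p_1\ge\cdots\ge0$, all of the same parity, such that $N_m\ge0$ for $m\ge1$, where
\be
 S_m:=\tfrac12(p_{m-1}-p_m),\qquad N_m:=S_m-S_{m+1},\qquad L_m:=\tfrac12(p_{m-1}+p_{m+1})+1=p_m+N_m+1.
\ee
We set $d:=\lim p_m$ and $L_0:=1$. A {\em configuration} is a shape together with, for each {\em level} $m\ge1$, a set $J_m\subseteq\U_{2L_m}$ of size $2p_m+2$ that contains $\pm1$ and is closed under inversion.
\end{defn}

The complement $B_m:=\U_{2L_m}\setminus J_m$ consists of $N_m$ of the $p_m+N_m$ pairs $\{\zeta,\zeta^{-1}\}$ with $\zeta\ne\pm1$. In Bethe ansatz terms, $N_m$ is the number of $m$-strings and $p_m$ the vacancy number. The following count is classical, cf.~\cite{Kirillov}.

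\begin{lem}\label{lem:count}
Let $a\ge b\ge e\ge0$ have the parity of $n$, and let $S=\frac12(a-b)$. Given $(p_{m-1},p_m)=(a,b)$, the number of ways to choose $(p_{i+1},J_i)_{i\ge m}$ with $d\ge e$ is
\be
 C_e(a,b)=\binom{(a-e)/2}{S}\binom{(a+e)/2}{S}.
\ee
In particular, $\binom{n}{(n-e)/2}$ configurations have $d\ge e$, and there are $c_n$ configurations in all.
\end{lem}
\begin{proof}
For $S=0$, there is one choice. For $S>0$, we have $C_e(a,b)=\sum_{S'}\binom{b+S-S'}{b}C_e(b,b-2S')$. The formula follows by induction on $a$ from the Pfaff--Saalsch\"utz identity in the form
\[
 \sum_{S'}\binom{x+y+S-S'}{x+y}\binom{x}{S'}\binom{y}{S'}=\binom{x+S}{S}\binom{y+S}{S}.
\]
The last two claims follow by Vandermonde summation over $S$.
\end{proof}

\subsection{Location of the zeros}

The norm of a Laurent series $\sum_kc_kx^k$ on the circle $|x|=r$ is $\max_k|c_k|r^k$, and it is multiplicative. We write $\|\cdot\|$ for the norm on the unit circle.

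\begin{lem}\label{lem:size}
The norm of $A_m$ equals $|q|^{-(n+1)(m+1)}$ on the circles $|x|=|q|^{\pm1}$, and is smaller on the circles between them.
\end{lem}
\begin{proof}
Let $|q|^{-\nu_m(r)}$ be the norm on $|x|=|q|^{-r}$. Since $A_m$ is odd, $\nu_m$ is even, with slopes between $1$ and $n+1$ for $r>0$. Moreover, $\nu_0(r)=(n+1)|r|$. Let $\epsilon_m:=\nu_m(1)-(n+1)(m+1)$. Then $\epsilon_0=0$, and $\epsilon_m\ge0$ by (\ref{values}). We must show that $\epsilon_m=0$.

On the unit circle, (\ref{fusion}) gives $\nu_{m+1}(0)\le C+\max(\nu_m(0),\nu_{m-1}(0))$ with $C$ independent of $m$. So $\epsilon_m$ grows at most linearly. If $\epsilon_m>0$, the left side of (\ref{Tsys}) has larger norm on the unit circle than the first term on the right. Then $2\nu_m(1)=\nu_{m-1}(0)+\nu_{m+1}(0)$, so
\[
 \epsilon_{m+1}-\epsilon_m\ge\epsilon_m-\epsilon_{m-1}+2.
\]
Starting from the first positive $\epsilon_m$, this forces quadratic growth, a contradiction.
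\end{proof}

Let $X_{m,k}$ be the sum of the $k^{\mathrm{th}}$ powers of the zeros of $A_m$ on the unit circle, counted with multiplicity. Set $s_k:=(q^k+q^{-k})^{-1}$ and
\be
 \Phi_m(x):=q^{-(n+1)(m+1)}\exp\Big(-\sum_{k\ge1}\frac{q^{(m+1)k}s_k}{k}X_{0,k}(x^k+x^{-k})\Big),\qquad t_m:=\frac{A_m}{\Phi_m}.
\ee
The series converges for $|q|^{m+2}<|x|<|q|^{-m-2}$. Both $\Phi_m(qx)\Phi_m(x/q)$ and $\Phi_{m-1}(x)\Phi_{m+1}(x)$ equal $-f(q^{m+1}x)f(q^{-m-1}x)$. On the annulus $|q|\le|x|\le|q|^{-1}$, (\ref{Tsys}) thus becomes
\be
 t_m(qx)t_m(x/q)=t_{m-1}(x)t_{m+1}(x)-1,\qquad m\ge1.
\label{tsys}
\ee
By Lemma \ref{lem:size}, $|t_m(x)|<1$ for $|q|<|x|<|q|^{-1}$. On the unit circle, we may therefore define
\be
 \lambda_m(x)=\sum_{k\in\Z}\lambda_{m,k}x^k:=\log\big(1-t_{m-1}(x)t_{m+1}(x)\big)\quad(m\ge1),\qquad\lambda_0:=0,
\label{lambda}
\ee
and
\begin{align}
 g_m(x)&:=\sum_{k\ge1}\frac{q^ks_k}{k}X_{m,k}(x^k+x^{-k})+\sum_{k\in\Z}s_k\lambda_{m,k}x^k,
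\label{g}\\
 a_m(y)&:=\sum_{k\ge1}\frac{s_k}{k}X_{m,k}(y^k-y^{-k})+\sum_{k\in\Z}q^{-k}s_k\lambda_{m,k}y^k.
\label{a}
\end{align}

\begin{prop}\label{prop:zeros}
Every eigenvalue determines a configuration with the following properties. The function $A_m$ has $2p_m+2$ zeros $y$ on the unit circle, and for $|x|=1$,
\be
 t_m(x)=(q/x)^{p_m+1}e^{g_m(x)}\prod_y(x-y),\qquad t_m(x/q)=x^{p_m+1}e^{a_m(x)}.
\label{factor}
\ee
For $m\ge1$, we have $\|\lambda_m\|=|q|^{2L_m}$, and the zeros are simple and labelled by $\zeta\in J_m$, with
\be
 y_\zeta=\zeta\exp\Big(-\frac{a_{m-1}(y_\zeta)+a_{m+1}(y_\zeta)}{2L_m}\Big).
\label{quant}
\ee
\end{prop}
\begin{proof}
If $m\ge1$ and $t_m(y)=0$ with $|q|\le|y|<1$, then (\ref{tsys}) fails at $x=y/q$. By oddness, all zeros in the closed annulus thus lie on the unit circle. The zeros $\pm1$ have odd multiplicity and the others form inverse pairs. Their number is therefore $2p_m+2$, with $0\le p_m\le n$.

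A zero-free analytic function on the annulus is a monomial times the exponential of a function of norm less than $1$. By (\ref{values}), $t_m(\pm q^{-1})=(\pm1)^{n+1}+O(q)$. Together with oddness, this gives $p_m\equiv n$ mod $2$. It also gives the first formula in (\ref{factor}) on the whole annulus, for some $g_m$ of norm less than $1$. Hence $\|t_m\|=|q|^{p_m+1}$ and $\|\lambda_m\|=|q|^{2L_m}$. The logarithm of (\ref{tsys}) on the unit circle now reads
\[
 g_m(qx)+g_m(x/q)-\sum_{k\ge1}\frac{q^k}{k}X_{m,k}(x^k+x^{-k})=\lambda_m(x),
\]
so $g_m$ is given by (\ref{g}). For $m=0$, the same follows from the definition of $\Phi_0$. Replacing $x$ by $x/q$ yields the second formula in (\ref{factor}).

For $|y|=1$, (\ref{tsys}) at $x=y/q$ becomes
\[
 t_m(y)t_m(y/q^2)=y^{2L_m}e^{a_{m-1}(y)+a_{m+1}(y)}-1.
\]
Since $\|a_{m\pm1}\|\le|q|$, Hensel's lemma shows that the right side has exactly $2L_m$ zeros on the unit circle. They are simple and given by (\ref{quant}) with $\zeta\in\U_{2L_m}$. Those belonging to $t_m$ define $J_m$. It follows that $p_m+1\le L_m$, so the bounded sequence $(p_m)$ is convex, hence non-increasing.
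\end{proof}

\subsection{Completeness}

Consider two eigenvalues, possibly for different $\xi$. We mark the data of the second by primes, write $\Delta$ for the difference between unprimed and primed quantities, and set
\be
 \delta_m:=\max\Big(\sup_{k\ge1}|\Delta X_{m,k}|,\ |q|^{-1}\|\Delta\lambda_m\|\Big)\le1.
\ee

\begin{lem}\label{lem:lip}
Let $m\ge1$ and $\delta=\max(\delta_{m-1},\delta_{m+1})$. If $p_{m\pm1}=p'_{m\pm1}$ and $J_m=J'_m$, then
\be
 |\Delta y_\zeta|\le|q|\delta\quad(\zeta\in J_m),\qquad\|\Delta\lambda_m\|\le|q|^{2L_m}\delta,\qquad\delta_m\le|q|\delta.
\ee
\end{lem}
\begin{proof}
By (\ref{a}), $\|\Delta a_{m\pm1}\|\le|q|\delta$, and each $a_i$ is $|q|$-Lipschitz on the unit circle. The first bound thus follows from (\ref{quant}). By (\ref{g}), (\ref{factor}) and Newton's identities, $\|\Delta t_{m\pm1}\|\le|q|^{p_{m\pm1}+1}\delta$, which gives the second. The third follows from the first two.
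\end{proof}

\begin{prop}\label{prop:bij}
In the homogeneous case, Proposition \ref{prop:zeros} gives a bijection between eigenvalues and configurations. In particular, for $u$ and $\beta$ indeterminates, $\rho_n(T_n(u,\beta))$ has $c_n$ distinct eigenvalues.
\end{prop}
\begin{proof}
If two eigenvalues have the same configuration, Lemma \ref{lem:lip} gives
\be
 \sup_{m\ge1}\delta_m\le|q|\delta_0.
\label{contr}
\ee
For fixed $\xi$, we have $\delta_0=0$, so the configuration determines the eigenvalue. By Lemma \ref{lem:count}, every configuration therefore occurs when $\xi$ is as in Lemma \ref{lem:generic}.

Choose a sequence of such $\xi$ converging to $(1,\ldots,1)$, and fix a configuration. By (\ref{contr}), Lemma \ref{lem:lip} and (\ref{factor}), the corresponding $A_m$ converge, as do their zeros on the unit circle. Having a common eigenvector with prescribed eigenvalue is a closed condition. The limit of $A_1$ is thus a homogeneous eigenvalue with the given configuration.
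\end{proof}

\subsection{Polynomial integrability}

\begin{prop}\label{prop:main1}
For every $n\ge2$, there is a finite set $\Xi_n$ of algebraic numbers with the following property. Let $u_0\in\C\setminus\Xi_n$. Then, for all but finitely many $\beta\in\C$, the element $b=T_n(u_0,\beta)$ has a minimal polynomial of degree $c_n$, its centraliser in $\TL_n(\beta)$ is $\C[b]$, and
\be
 T_n(u,\beta)\in\C[u][b].
\ee
\end{prop}
\begin{proof}
By Proposition \ref{prop:bij}, the discriminant of the characteristic polynomial of $\rho_n(T_n(u,\beta))$ is a nonzero element of $\Z[u,\beta]$. Let $\Xi_n$ be the set of $u_0$ for which it vanishes identically in $\beta$. For $u_0\notin\Xi_n$ and all but finitely many $\beta$, $\rho_n$ is faithful and $\rho_n(b)$ has $c_n$ distinct eigenvalues. Every element commuting with $b$ is then polynomial in $b$. This applies to each coefficient of $T_n(u,\beta)$.
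\end{proof}

\noindent\textbf{Remark.}
A transcendental $u_0$ works for all $n$. Proposition \ref{prop:bij} also shows that, for $\beta$ an indeterminate, $T_n(u,\beta)$ is polynomial in $h_{u_*}$ {\em only if} $\rho_n(h_{u_*})$ has a non-degenerate spectrum. The sufficient condition used in \cite{PR} is thus also necessary.

\section{Principal hamiltonians}
\label{Sec:H}

We now work in the homogeneous case. We derive arithmetic constraints on two configurations with the same hamiltonian eigenvalue, and then show that two typical configurations cannot satisfy them.

\subsection{Eigenvalues}

Since $T_n(u_*)$ is a nonzero scalar, the eigenvalue of $h_{u_*}$ is a non-constant affine function, the same for all configurations, of $y\partial_y\log t_1(y/q)$ at $y=\pm1$. By (\ref{factor}), this quantity is
\be
 \Ec:=p_1+1+2\sum_{k\ge1}(\pm1)^ks_kX_{1,k}+\sum_{k\in\Z}(\pm1)^kk\,q^{-k}s_k\lambda_{1,k}.
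\label{E}
\ee
The upper sign belongs to $h_0$ and the lower one to $h_{-2/\beta}$. We fix either sign. For $m\ge1$, let
\be
 v_{m,k}:=\sum_{\zeta\in J_m}\zeta^k,\qquad \tau_m:=v_{m,0}-v_{m,2},\qquad w_m:=v_{m-1,1}+v_{m+1,1},
\ee
with $v_{0,k}:=X_{0,k}\in\Z$. Then $X_{m,k}=v_{m,k}+O(q)$, and $\tau_m>0$ whenever $p_m>0$.
\medskip

\noindent\textbf{Remark.}
The eigenvalue of $h_0$ is $\frac12(q^{-1}-q)(\Ec-\Ec_0)$, where $\Ec_0$ belongs to the constant shape. For $n=4$, the shapes $(4,4,\ldots)$, $(4,2,0,\ldots)$ and $(4,0,\ldots)$ give $\Ec=5+16q^2$, $3+16q^2$ and $1+4q^2$, up to $O(q^3)$. This matches the expansions of the eigenvalues $-\frac12(3\beta\mp\sqrt{\beta^2+8})$ of $h_0$ on $V_{4,0}$.

\subsection{Coinciding eigenvalues}
\label{Sec:Coin}

In this subsection, we consider two distinct configurations with $d,d'\ge2$ and $\Ec=\Ec'$. By (\ref{E}), $p_1=p_1'$. Let $m\ge1$ be the first level with $(L_m,J_m)\ne(L'_m,J'_m)$. Then $p_i=p'_i$ for $i\le m$.

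\begin{lem}\label{lem:first}
We have $\delta_i\le|q|^{m-i}$ for $i\le m$, and $v_{m,1}=v'_{m,1}$.
\end{lem}
\begin{proof}
Lemma \ref{lem:lip} applies at the levels below $m$. As $\delta_0=0$, it gives $\delta_i\le|q|\delta_{i+1}$ for $i<m$, hence the first claim. Since $L_i,L'_i\ge3$, we also have $\|\Delta\lambda_i\|\le|q|^{m-i+2}$ for $i\le m$. For $1\le i<m$, it follows that
\[
 \Delta(a_{i-1}+a_{i+1})(y)=q\,\Delta X_{i+1,1}\,(y-y^{-1})+O(q^{m-i+1}).
\]
Using this in (\ref{quant}) and summing over $\zeta\in J_i$, we get
\[
 \Delta X_{i,1}=\frac{q\tau_i}{2L_i}\Delta X_{i+1,1}+O(q^{m-i+1}).
\]
Therefore $0=\Delta\Ec=\pm2q^m\,\Delta v_{m,1}\prod_{i=1}^{m-1}\frac{\tau_i}{2L_i}+O(q^{m+1})$, and the product is nonzero.
\end{proof}

The number $v_{m,1}$ need not determine $J_m$, since sums of roots of unity can vanish. The higher power sums enter $\Ec$ at higher orders in $q$, where they mix with the data of other levels. We separate them by means of the denominators $L_m$ in (\ref{quant}).

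\begin{lem}\label{lem:cong}
Suppose $L_m=L'_m=:L$, and let $R\ge2$ be an integer with $m+R\le2\min(d,d')$.
\begin{enumerate}
\item[\rm(i)] There is $\kappa\in\Q(\U_{2L_{m-1}})$ such that $(w_m-\kappa)\tau_m=(w'_m-\kappa)\tau'_m$.
\item[\rm(ii)] Suppose $w_m=w'_m$, and let $2\le k\le R$ be such that $v_{m,j}=v'_{m,j}$ for $0\le j<k$. Let $\Oc$ be a valuation ring of $\overline{\Q}$ with residue characteristic $\ell>R$. Assume that
\[
 w_m,\qquad \tau_i\quad(m-R\le i<m),\qquad L_i,\ L'_i\quad(0<|i-m|\le2R)
\]
are units in $\Oc$, where $i\ge1$ throughout. Then $\Delta v_{m,k}\in L\Oc$.
\end{enumerate}
\end{lem}
\begin{proof}
{\em Linear relations.} Modulo $q^{m+R}$, all $\lambda_i$ vanish, and (\ref{quant}) gives
\be
 X_{i,k}\equiv F_{i,k}(\alpha_{i,1},\alpha_{i,2},\ldots),\qquad\alpha_{i,j}:=\frac{s_j}{2jL_i}(X_{i-1,j}+X_{i+1,j}).
\label{XF}
\ee
Here, $F_{i,k}(\alpha_1,\alpha_2,\ldots)$ is the formal power series $\sum_{\zeta\in J_i}y^k$, where $y$ solves $y=\zeta\exp(-\sum_j\alpha_j(y^j-y^{-j}))$. By Lagrange inversion, its coefficients of total degree $r$ lie in $\frac1{r!}\Z[\U_{2L_i}]$. The coefficient of $\alpha_1^r$ in $F_{i,1}$ is
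\be
 \frac{(-1)^r}{r!}\sum_{\zeta\in J_i}(\zeta\partial_\zeta)^{r-1}\big[\zeta(\zeta-\zeta^{-1})^r\big],
\label{lagr}
\ee
which equals $\tau_i$ for $r=1$. Iterating (\ref{XF}) shows that each $X_{i,k}$ is congruent to an element of $\overline{\Q}[q]$.

By Lemma \ref{lem:first}, we may regard $D_{i,k}:=q^{i-m}\Delta X_{i,k}$, for $i\le m$, as elements of $\Lambda_0:=\overline{\Q}[q]/(q^R)$. We have $D_{0,k}=0$ and put $D_{-1,k}:=0$. For $1\le i<m$, the two configurations share the series $F_{i,k}$. Taking divided differences in (\ref{XF}) gives
\be
 D_{i,k}=\sum_{j=1}^Rq^{j-1}\chi_{ikj}\,(D_{i+1,j}+q^2D_{i-1,j}),
\label{lin}
\ee
where $2jL_i(1+q^{2j})\chi_{ikj}$ is a polynomial in the $\alpha_{i,\cdot}$ and $\alpha'_{i,\cdot}$ over $\frac1{R!}\Z[\U_{2L_i}]$. The constant term of $\chi_{i11}$ is $\tau_i/2L_i$. The equation $\Delta\Ec=0$ is (\ref{lin}) for $(i,k)=(0,1)$, with $\chi_{01j}:=(\pm1)^j/(1+q^{2j})$.

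Let $I_i$ be the $\Lambda_0$-module generated by the $D_{i,k}$, $k\ge1$. We claim that
\be
 D_{i,1}\in qI_i,\qquad I_{i-1}\subseteq qI_i\qquad(0\le i\le m).
\label{ideal}
\ee
This is trivial for $i=0$. Suppose it holds for some $i<m$. Since $\chi_{i11}$ is a unit, (\ref{lin}) for $k=1$ gives $D_{i+1,1}\in qI_i+qI_{i+1}$. The relations for all $k$ then give $I_i\subseteq qI_i+qI_{i+1}$. As $q$ is nilpotent, $I_i\subseteq qI_{i+1}$, and (\ref{ideal}) follows for $i+1$.

{\em Part (i).} By (\ref{ideal}), $D_{m-1,1}\in q^2\Lambda_0$. So (\ref{lin}) for $(i,k)=(m-1,1)$ gives $D_{m,1}+q\kappa_0D_{m,2}\in q^2\Lambda_0$, for some $\kappa_0\in\Q(\U_{2L_{m-1}})$. Now, $D_{m,1}=q\,\Delta(w_m\tau_m)/2L+O(q^2)$ and $D_{m,2}=-\Delta\tau_m+O(q)$. The claim holds with $\kappa=2L\kappa_0$.

{\em Part (ii).} Put $q=Lz$ and $\Lambda:=\Oc[z]/(z^R)\subseteq\Lambda_0$. For $|i-m|\le2R$, both $q/L_i$ and $q/L_i'$ lie in $z\Oc$. By induction on $r\le R$, (\ref{XF}) shows that every $X_{i,j}$ with $|i-m|\le2R-r$ lies in $\Oc[z]$ modulo $z^r$. For $|i-m|\le R$, we thus have $X_{i,j}\in\Lambda$ and $\alpha_{i,j}\in z\Lambda$, and even $\alpha_{i,j}\in Lz\Lambda$ unless $(i,j)=(m,1)$. Consequently, $X_{m\pm1,1}\equiv v_{m\pm1,1}$ modulo $L\Lambda$, and
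\be
 X_{m,1}\equiv F_{m,1}(\tfrac12w_mz,0,0,\ldots)\mod L\Lambda.
\label{kepler}
\ee
The same holds for the primed configuration.

Let $i_0=\max(0,m-R)$. By (\ref{ideal}), $I_i=0$ for $i\le i_0$. For $i_0\le i<m$, the coefficients in (\ref{lin}) lie in $\Lambda$, and $\chi_{i11}$ is a unit of $\Lambda$. We may therefore repeat the proof of (\ref{ideal}) with $\Lambda$-modules, starting from $i_0$. This gives $\Delta X_{m,1}=D_{m,1}\in q\Lambda\subseteq L\Lambda$.

For $r=k-1$, the expression (\ref{lagr}) at level $m$ is $\pm k^{k-2}v_{m,k}/(k-1)!$ plus a fixed linear combination of the $v_{m,j}$ with $0\le j<k$. The coefficient of $z^{k-1}$ in (\ref{kepler}) thus yields
\[
 \Big(\frac{w_m}{2}\Big)^{k-1}\frac{k^{k-2}}{(k-1)!}\,\Delta v_{m,k}\in L\Oc,
\]
and the prefactor is a unit.
\end{proof}

\subsection{Typical configurations}

Let $n$ be large. We write $A\lesssim B$ if $A\le B(\log n)^C$ for an absolute constant $C$, and $A\asymp B$ if $A/B$ lies between two positive absolute constants. The iterated logarithms are $\log_2n=\log\log n$ and $\log_3n=\log\log_2n$. Set
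\be
 m_0:=\lfloor n^{0.26}\rfloor,\qquad\Theta:=n^{1/\log_2n},\qquad
 R_m:=\begin{cases}\big\lceil\exp\big((\log_2n)^2/\sqrt{\log_3n}\big)\big\rceil,&m\le\Theta^2,\\[.1cm] \lceil(\log_2n)^3\rceil,&m>\Theta^2.\end{cases}
\ee
By Wigert's divisor bound, every positive integer up to $2n+2$ has at most $\Theta$ divisors.

A prime $\ell\mid L_m$ is {\em private} to level $m$ if $\ell>R_m$ and $\ell\nmid L_i$ for all $i\ge1$ with $0<|i-m|\le2R_m$. Let $Q_m$ be the largest divisor of $2L_m$ that is free of private primes.

For an algebraic number $\alpha$, let $\av{\alpha}$ be the average of its conjugates, and $\|\alpha\|_\infty$ their largest modulus. If $\omega$ is a root of unity of order $o$, then $\av{\omega}=\mu(o)/\varphi(o)$, where $\mu$ and $\varphi$ are the M\"obius and Euler functions. Hence
\be
 \av{\omega}\le\tfrac12\quad(\omega\ne1),\qquad\sum_{\omega\in\U_N}|\av{\omega}|\le\Theta\quad(N\le2n+2).
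\label{ram}
\ee

\begin{defn}\label{def:typ}
Let $N_m^*:=(p_{m-1}-p_m)^2/(2p_{m-1}-p_m)$. A configuration is {\em typical} if the following conditions hold, with the implied constants supplied by Appendix \ref{App}.
\begin{enumerate}
\item[\rm(S1)] $\sqrt n/\log n\le d\le\sqrt n\log n$.
\item[\rm(S2)] For $1\le m\le2m_0$, we have $p_m\asymp n/m$, $N_m\asymp n/m^3$, $N_m\le p_m$ and $|N_m-N_m^*|\lesssim\sqrt n$.
\item[\rm(S3)] $\sum_{m\ge1}N_m/p_m^2\lesssim n^{-1}$ and $\sum_{m>m_0}N_m^2/L_m\lesssim n^{-0.04}$.
\item[\rm(S4)] $Q_m\le mn^{0.01}$ for $1\le m\le m_0+1$.
\item[\rm(J1)] For $m>m_0$, we have $\sum_{\zeta\in\U_{2L_m}}\sum_{\eta\ne\eta'\in B_m}|\av{\eta/\zeta}\av{\eta'/\zeta}|<\frac1{10}$.
\end{enumerate}
In addition, for $1\le m\le m_0+1$:
\begin{enumerate}
\item[\rm(J2)] $\|v_{m,k}\|_\infty\le\sqrt{N_m}\log n$ for $1\le k\le R_m$.
\item[\rm(J3)] Neither $v_{m,1}$ nor $v_{m,2}$ lies in a field $\Q(\U_Q)$ with $Q\le n^{0.6}$.
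\item[\rm(J4)] With $\varrho_m:=N_m/(p_m+N_m)$, an element $\zeta\in\U_{2L_m}\setminus\{\pm1\}$ lies in $B_m$ if and only if
\[
 \varrho_m-\frac1{R_m}\sum_{k=1}^{R_m}\av{\zeta^{-k}v_{m,k}}>\frac12.
\]
\item[\rm(J5)] For every prime $\ell$ private to level $m$, the number $w_m\prod_{i=\max(1,m-R_m)}^{m-1}\tau_i$ lies in at most a proportion $1/\log n$ of the prime ideals above $\ell$.
\end{enumerate}
\end{defn}

The proportion in (J5) is the same in every cyclotomic field containing the number. The next result is proved in Appendix \ref{App}.

\begin{prop}\label{prop:typ}
All but $O(c_n/\log n)$ configurations are typical.
\end{prop}

\begin{prop}\label{prop:inj}
For $n$ sufficiently large, distinct typical configurations have distinct values of $\Ec$.
\end{prop}
\begin{proof}
Suppose not, and let $m$ be as in Section \ref{Sec:Coin}. By Lemma \ref{lem:first},
\[
 v:=-v_{m,1}=\sum_{\eta\in B_m}\eta=\sum_{\eta\in B'_m}\eta.
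\]
We show that $(L_m,J_m)=(L'_m,J'_m)$, contrary to the choice of $m$.

{\em The case $m>m_0$.} The terms with $\zeta=\eta$ in (J1) show that $\av{v^2}$ is within $\frac1{10}$ of both $|B_m|$ and $|B'_m|$. Thus $N_m=N'_m$ and $L_m=L'_m$. Suppose $\zeta\in B_m\setminus B'_m$. The same terms give $\av{v/\zeta}>0.9$. On the other hand, $\av{v/\zeta}\le Y:=\sum_{\eta\in B'_m}\max(0,\av{\eta/\zeta})$. By (\ref{ram}) and (J1), $Y^2\le\frac12Y+\frac1{10}$, so $Y<0.7$. Hence $B_m=B'_m$.

{\em The case $m\le m_0$.} If $L_m\ne L'_m$, then $v\in\Q(\U_{2g})$, where $g=\gcd(L_m,L'_m)\le|N_m-N'_m|$. The two configurations have the same $N_m^*$, so $g\lesssim\sqrt n$ by (S2), contradicting (J3). We may thus write $L$ and $N$ for the common values of $L_m$ and $N_m$. Lemma \ref{lem:cong} applies with $R=R_m$, by (S1).

Let $Q=\mathrm{lcm}(Q_m,Q'_m)$. Then $Q$ is even and coprime to $2L/Q$, and every prime factor of $2L/Q$ is private to level $m$ in both configurations. By (S2) and (S4),
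\be
 Q\le m^2n^{0.02}\le n^{0.54},\qquad\frac{Q\,\Theta\sqrt N\log n}{L}\le m^{3/2}n^{-0.48+o(1)}\le n^{-0.09+o(1)}.
\label{small}
\ee

We first show that $w_m=w'_m$. In Lemma \ref{lem:cong}(i), we have $w_m\ne\kappa$. Otherwise, $v_{m+1,1}$ would lie in $\Q(\U_{2L_{m-1}})\cap\Q(\U_{2L_{m+1}})\subseteq\Q(\U_{Q_{m+1}})$, contradicting (J3). Therefore,
\[
 \gamma:=\frac{\tau'_m}{\tau_m}=\frac{w_m-\kappa}{w'_m-\kappa}\in\Q(\U_{2L})\cap\Q(\U_{2L_{m-1}L_{m+1}L'_{m+1}})\subseteq\Q(\U_Q).
\]
Let $\pi$ denote averaging over the Galois group $G$ of $\Q(\U_{2L})/\Q(\U_Q)$. For $\eta\in\U_Q$ and $\omega\in\U_{2L/Q}$, we have $\pi(\eta\omega)=\eta\av{\omega}$. As $2L/Q$ is odd, (\ref{ram}) gives $\|\pi(v_{m,2})\|_\infty\le Q\Theta$, and likewise for $v'_{m,2}$. Since $\gamma=\pi(\tau'_m)/\pi(\tau_m)$ and $v_{m,0}=v'_{m,0}\asymp L$, it follows that $\|\gamma-1\|_\infty=O(Q\Theta/L)$. By (J3), some $\sigma\in G$ moves $\tau_m$. All conjugates of the algebraic integer
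\[
 (\sigma-1)(\tau'_m-\tau_m)=(\gamma-1)\,(\sigma-1)\tau_m
\]
have modulus less than $1$, by (J2) and (\ref{small}). It is therefore zero, so $\gamma=1$ and $w_m=w'_m$.

Next, suppose $k\le R_m$ is minimal with $\Delta v_{m,k}\ne0$. Work in a cyclotomic field containing all the numbers involved. If $\ell^e$ exactly divides $2L/Q$, then Lemma \ref{lem:cong}(ii) and (J5) show that $\ell^e$ divides $\Delta v_{m,k}$ locally at a proportion at least $1-1/\log n$ of the primes above $\ell$. Taking the norm and using (J2), we obtain
\[
 2\sqrt N\log n\ge\|\Delta v_{m,k}\|_\infty\ge(2L/Q)^{1-1/\log n}\ge L/2Q,
\]
which contradicts (\ref{small}). Hence $v_{m,k}=v'_{m,k}$ for all $k\le R_m$, and (J4) gives $B_m=B'_m$.
\end{proof}

\subsection{Minimal hamiltonian polynomials}

\begin{prop}\label{prop:main2}
There is an absolute constant $C$ with the following property. For $n\ge2$, $u_*\in\{0,-\frac2\beta\}$ and $\beta$ an indeterminate, $\rho_n(h_{u_*})$ has at least $(1-C/\log n)\,c_n$ eigenvalues of algebraic multiplicity one. In particular, the degree $l^{(n)}_{u_*}$ of the minimal polynomial of $h_{u_*}$ satisfies
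\be
 \Big(1-\frac{C}{\log n}\Big)c_n\le l^{(n)}_{u_*}\le c_n.
\ee
\end{prop}
\begin{proof}
Small $n$ are absorbed in $C$. By Proposition \ref{prop:bij}, the configurations label an eigenbasis. By Proposition \ref{prop:inj}, the typical ones have distinct eigenvalues, so each atypical configuration shares its eigenvalue with at most one typical configuration. If $r$ configurations are atypical, at least $c_n-2r$ eigenvalues are thus simple. Now apply Proposition \ref{prop:typ}.
\end{proof}

\begin{cor}
Let $n\ge2$ and $u_*\in\{0,-\frac2\beta\}$. For all but finitely many $\beta\in\C$, there is a polynomial $P\in\C[u,h]$ such that $T_n(u,\beta)=P(u,h_{u_*})$, for all $u$, on an $h_{u_*}$-invariant subspace of $V_n$ of dimension at least $(1-C/\log n)\,c_n$.
\end{cor}
\begin{proof}
The simple eigenvalues remain simple for all but finitely many $\beta$. On each of their eigenvectors, $T_n(u,\beta)$ acts by a polynomial in $u$. Lagrange interpolation gives $P$.
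\end{proof}

\section{Discussion}
\label{Sec:Disc}

For every $n$ and generic $\beta$, we have shown that the transfer operators generate a maximal commutative subalgebra of $\TL_n(\beta)$, of dimension $c_n$. Each principal hamiltonian generates a subalgebra of it whose relative codimension is $O(1/\log n)$.

The conjecture of \cite{PR} is equivalent to the injectivity of (\ref{E}) on {\em all} configurations. Our argument stops short of this because it needs $L_m$ to have a large factor that is coprime to the neighbouring $L_i$. Without such a factor, several levels contribute to the congruence (\ref{kepler}), and we do not know how to separate them. It also needs conditions such as (J5), which can fail for highly symmetric sets $J_m$. Our estimates are asymptotic and do not replace the computations in \cite{PR} for small $n$. They also give no description of the finitely many exceptional values of $\beta$.

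\appendix

\section{Counting typical configurations}
\label{App}

We prove Proposition \ref{prop:typ} by choosing a configuration uniformly at random. An event is called {\em likely} if its probability is $1-O(1/\log n)$, and {\em negligible} if its probability decays faster than every power of $n$.

\subsection{Shapes}

\begin{lem}
Conditions {\rm(S1)--(S3)} are likely.
\end{lem}
\begin{proof}
Condition (S1) follows from $\Pb(d\ge e)=\binom{n}{(n-e)/2}/c_n$.

{\em One step.} Given $p_0,\ldots,p_m$, write $(a,b,S,N^*)=(p_{m-1},p_m,S_m,N_m^*)$. By Lemma \ref{lem:count},
\[
 r(N):=\frac{\Pb(N_m=N+1)}{\Pb(N_m=N)}=\frac{b+N+1}{N+1}\cdot\frac{(S-N)^2}{(\lfloor\frac b2\rfloor-S+N+1)(\lceil\frac b2\rceil-S+N+1)}.
\]
Suppose $a\le3b$ and $b\ge n^{0.4}$, so that $N^*\le b$. The second factor decreases in $N$. At $N=N^*$, it equals $N^*/(b+N^*)$ times a number in $[1-O(1/b),1]$. Hence
\begin{align*}
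 r(N)&\le1-\frac{N+1-N^*}{2(N+1)}&&(N\ge N^*),\\
 r(N)&\ge\big(1-O(\tfrac1b)\big)\Big(1+\frac{N^*-N-1}{2N^*}\Big)&&(N+1\le N^*).
\end{align*}
Multiplying these ratios shows that, outside a negligible event,
\be
 |N_m-N_m^*|\le(1+\sqrt{N_m^*})\log^2n\quad\text{whenever }p_{m-1}\le3p_m\text{ and }p_m\ge n^{0.4}.
\label{conc}
\ee

{\em Condition (S2).} The variable $S_1$ is hypergeometric, so it is likely that $p_1=\frac n2+O(\sqrt n\log n)$. The equality $N_m=N_m^*$ is equivalent to the vanishing of
\be
 p_{m+1}^{-1}-2p_m^{-1}+p_{m-1}^{-1}.
\label{second}
\ee
Let $m\le2m_0$, and suppose $p_i^{-1}-p_{i-1}^{-1}\in[\frac{0.9}n,\frac{1.1}n]$ for $1\le i\le m$. Then $p_m\asymp n/m$ and $N_m^*\asymp n/m^3$. By (\ref{conc}), the modulus of (\ref{second}) is $\lesssim\sqrt{N_m^*}/p_m^2\asymp m^{1/2}n^{-3/2}$. These bounds sum to $o(1/n)$ over $m\le2m_0$. By induction, $p_m^{-1}-p_{m-1}^{-1}\sim1/n$ uniformly in this range. So $p_m\sim\frac n{m+1}$ and $N_m\sim\frac{n}{m(m+1)(m+2)}$, which gives (S2).

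{\em Condition (S3).} Let $e\in\{0,1\}$ be the parity of $n$. For $p_m\ge2$, Lemma \ref{lem:count} gives
\[
 \Pb(d\le1\mid p_0,\ldots,p_m)=1-\frac{C_{e+2}(p_{m-1},p_m)}{C_e(p_{m-1},p_m)}=\frac{4(1+e)S_m}{(p_{m-1}-e)(p_m+e+2)}.
\]
The left side is a martingale with mean $O(1/n)$. By Doob's inequality, it is likely to stay below $(\log n)/n$. Then $S_m\lesssim p_{m-1}p_m/n$, which implies $p_{m-1}\lesssim p_m$ and hence $S_m\lesssim p_m^2/n$. The levels with $P/2<p_m\le P$ therefore satisfy $\sum N_m\lesssim P^2/n$. Summing over dyadic $P$ gives the first bound in (S3).

For $m>m_0$, we have $p_m=O(n^{0.74})$, so $S_m=o(p_m)$, and (\ref{conc}) gives $N_m\lesssim1+p_m^3/n^2$. Each dyadic range thus contributes $\lesssim P/n+P^4/n^3=O(n^{-0.04})$ to the second sum.
\end{proof}

\subsection{Private primes}

\begin{lem}
Condition {\rm(S4)} is likely.
\end{lem}
\begin{proof}
Call a shape {\em regular} if it satisfies (S1)--(S3). Condition on $(N_i)_{i\ge2}$, so that the shape is determined by $d$. Replacing $d$ by $d+2j$ increases each $p_i$, $i\ge1$, by $2j$ and decreases $N_1$ by $j$. The new shape carries
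\[
 W(j)=\binom{p_1+N_1+j}{N_1-j}\prod_{i\ge2}\binom{p_i+N_i+2j}{N_i}
\]
configurations. If the original shape is regular and $|j|\le d/4$, then
\[
 W(j)W(-j)\ge W(0)^2\exp\Big(-O(j^2)\Big(\frac1n+\sum_i\frac{N_i}{p_i^2}\Big)\Big).
\]
By (S3), $\max(W(j),W(-j))\ge\frac12W(0)$ for $|j|\le\sqrt n/(\log n)^C$, with $C$ a suitable constant. Each regular shape thus has conditional probability $\lesssim n^{-1/2}$.

Set $\tilde L_1=2L_1$ and $\tilde L_i=L_i$ for $i\ge2$. The numbers $\tilde L_i-d$ are fixed by the conditioning. By (S1), for every positive integer $Q$,
\be
 \Pb\big(\text{the shape is regular and }Q\text{ divides }2L_m\,\big|\,(N_i)_{i\ge2}\big)\lesssim Q^{-1}+n^{-1/2}.
\label{div}
\ee

Fix $m\le m_0+1$, and let $Z=mn^{0.01}$. For regular shapes, the fixed differences $\tilde L_m-\tilde L_i$ with $0<|i-m|\le2R_m$ are nonzero. Let $\Pc$ consist of their prime factors and the primes up to $R_m$. Then $|\Pc|=O(R_m\log n)$, and $\Pc$ contains all prime factors of $Q_m$.

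If $Q_m>Z$, then $2L_m$ has a divisor $\ell Q'>Z$, where $\ell\in\Pc$ and $Q'\le Z$ is a product of primes in $\Pc$. For $0<\theta\le0.99$, Rankin's bound on the number of such $Q'$ is
\[
 Z^{1-\theta}\prod_{\ell\in\Pc}(1-\ell^{\theta-1})^{-1}\le Z^{1-\theta}\exp\big(O(|\Pc|^\theta/\theta)\big).
\]
By (\ref{div}), the probability that the shape is regular and $Q_m>Z$ is therefore
\[
 \lesssim|\Pc|\,Z^{-\theta}\exp\big(O(|\Pc|^\theta/\theta)\big).
\]
For $m>\Theta^2$, take $\theta=0.99$. The bound is $Z^{-0.99}n^{o(1)}$, and its sum over $m\le m_0+1$ is $O(n^{-0.007})$. For $m\le\Theta^2$, take $\theta=\sqrt{\log_3n}/(3\log_2n)$. Then $|\Pc|^\theta\le(\log n)^{1/3+o(1)}$, and the bound is at most $\Theta^{1-\sqrt{\log_3n}/300}$. Its sum over these $m$ is $O(1/\Theta)$.
\end{proof}

\subsection{Subsets of roots of unity}

\begin{lem}
Given any shape satisfying {\rm(S1)--(S4)}, conditions {\rm(J1)--(J5)} are likely.
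\end{lem}
\begin{proof}
Given the shape, the sets $B_m$ are independent and uniform. When treating a single level, we drop the index $m$.

{\em (J1).} Two elements $\eta'\ne\eta^{\pm1}$ both lie in $B$ with probability at most $\varrho^2$, and an inverse pair does so with probability $\varrho$. The map $(\eta,\zeta)\mapsto(\eta/\zeta,\eta\zeta)$ is two-to-one. By (\ref{ram}), the expected value of the sum in (J1) is at most $(2L\varrho^2+2\varrho)\Theta^2=O(\Theta^2N^2/L)$. Now use Markov's inequality and (S3).

{\em (J5).} Fix a prime ideal above $\ell$ and a level $i\le2m_0$ with $\ell\nmid2L_i$. Given all but one of the pairs in $B_i$, the last pair $\{\eta,\eta^{-1}\}$ is uniform among $p_i+1$ choices. The group $\U_{2L_i}$ embeds in the residue field, so $\eta+\eta^{-1}$ and $\eta^2+\eta^{-2}$ take any given residue with probability $O(1/p_i)$. Apply this to each $\tau_i$, and with $i=m+1$ to $w_m$. The expected proportion in (J5) is then $O(R_mn^{-0.74})$. Markov's inequality and a union bound over $m$ and $\ell$ give the claim.

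For the remaining conditions, we instead include each pair in $B$ independently with probability $\varrho\le\frac12$. Exactly $N$ pairs are then chosen with probability at least $1/L$. It therefore suffices to show that each failure is negligible in this model. Note that $v_k=-\sum_{\eta\in B}\eta^k$ for $1\le k\le R$, and that $N\ge n^{0.21}$.

{\em (J2).} Each conjugate of $v_k$ is a sum of bounded independent terms, with mean $O(1)$ and variance at most $4N$. Bernstein's inequality applies.

{\em (J3).} For $k=1,2$, the numbers $\eta^k+\eta^{-k}$, together with $1$, span a $\Q$-vector space of dimension at least $\varphi(L)/2$. We can thus find at least $L/\log n$ pairs for which these numbers are linearly independent modulo $\Q(\U_Q)$. Given the other pairs, at most one outcome for these pairs puts $v_k$ in $\Q(\U_Q)$. Its probability is at most $(1-\varrho)^{L/\log n}\le e^{-N/\log n}$.

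{\em (J4).} Let $K(\omega):=\frac1R\sum_{k=1}^R\av{\omega^k}$ for $\omega\in\U_{2L}$, so that $K(1)=1$ and $\sum_\omega K(\omega)=0$. The left side in (J4) equals
\[
 \mathbf 1_B(\zeta)+\varrho+Y,\qquad Y:=\sum_{\eta\in B\setminus\{\zeta\}}K(\eta/\zeta).
\]
We must show that the event $|\varrho+Y|\ge\frac12$ is negligible. If $\omega$ has order $o>1$, the formula for Ramanujan sums gives
\[
 K(\omega)=\frac1{R\,\varphi(o)}\sum_{e\mid o}\mu(o/e)\,e\lfloor R/e\rfloor,\qquad\text{so}\qquad|K(\omega)|\le\frac{\sigma_0(o)}{\varphi(o)}\min\Big(1,\frac oR\Big),
\]
where $\sigma_0$ counts divisors. Hence $|K(\omega)|=O(R^{-1/2})$ for $\omega\ne1$, and $\sum_\omega|K(\omega)|\le\Theta^2$.

If $m>\Theta^2$, then $\varrho=O(\Theta^{-4})$. So $|Y|$ is bounded by a sum of independent nonnegative terms, each of size $O(R^{-1/2})$, with total mean $O(\Theta^{-2})$. Chernoff's bound gives $\Pb(|Y|\ge\frac14)\le\Theta^{-c\sqrt R}$ for a constant $c>0$, which is negligible.

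If $m\le\Theta^2$, take $\theta=\log_3n/(2\log_2n)$. Then
\[
 \sum_{\omega\ne1}K(\omega)^2\le R^{-\theta}\sum_{o\mid2L}\frac{\sigma_0(o)^2o^\theta}{\varphi(o)}\le R^{-\theta}\exp\Big(O\Big(\sum_{\ell\mid2L}\ell^{\theta-1}\Big)\Big).
\]
Splitting the primes at $\log n$ gives $\sum_{\ell\mid2L}\ell^{\theta-1}=O((\log n)^\theta\log_3n)=o(\log_2n)$. Also, $R^{-\theta}\le(\log n)^{-\frac12\sqrt{\log_3n}}$. The sum of squares is thus at most $(\log n)^{-2}$. Since $Y$ has mean $-\varrho+o(1)$, Hoeffding's inequality completes the proof.
\end{proof}

Together, the three lemmas prove Proposition \ref{prop:typ}.

\begin{thebibliography}{99}
\small
\bibitem{PR} X.~Poncini, J.~Rasmussen, {\em Integrability of planar-algebraic models}, arXiv:2206.14462.
\bibitem{PRZ} P.A.~Pearce, J.~Rasmussen, J.-B.~Zuber, {\em Logarithmic minimal models}, J.~Stat.~Mech. (2006) P11017.
\bibitem{PS} V.~Pasquier, H.~Saleur, {\em Common structures between finite systems and conformal field theories through quantum groups}, Nucl.~Phys.~B {\bf 330} (1990) 523.
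\bibitem{GHNS} A.M.~Gainutdinov, W.~Hao, R.I.~Nepomechie, A.J.~Sommese, {\em Counting solutions of the Bethe equations of the quantum group invariant open XXZ chain at roots of unity}, J.~Phys.~A {\bf 48} (2015) 494003, arXiv:1505.02104.
\bibitem{BGJN} Z.~Bajnok, E.~Granet, J.L.~Jacobsen, R.I.~Nepomechie, {\em On generalized $Q$-systems}, JHEP {\bf 03} (2020) 177, arXiv:1910.07805.
\bibitem{MTV} E.~Mukhin, V.~Tarasov, A.~Varchenko, {\em Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum}, Commun.~Math.~Phys. {\bf 288} (2009) 1, arXiv:0706.0688.
\bibitem{KLW} J.P.~Keating, N.~Linden, H.J.~Wells, {\em Spectra and eigenstates of spin chain Hamiltonians}, arXiv:1403.1121.
\bibitem{Tasaki} H.~Tasaki, {\em Heat flows from hot to cold: A simple rigorous example of thermalization in an isolated macroscopic quantum system}, arXiv:2404.04533.
\bibitem{KP} A.~Kl\"umper, P.A.~Pearce, {\em Conformal weights of RSOS lattice models and their fusion hierarchies}, Physica A {\bf 183} (1992) 304.
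\bibitem{Kirillov} A.N.~Kirillov, {\em Combinatorial identities, and completeness of eigenstates of the Heisenberg magnet}, J.~Soviet Math. {\bf 30} (1985) 2298.
\bibitem{KN} A.~Kuniba, T.~Nakanishi, {\em The Bethe equation at $q=0$, the M\"obius inversion formula, and weight multiplicities: I.~The $sl(2)$ case}, Prog.~Math. {\bf 191} (2000) 185.
\bibitem{LLP} L.~Levine, H.~Lyu, J.~Pike, {\em Double jump phase transition in a soliton cellular automaton}, Int.~Math.~Res.~Not. (2022) 665.
\bibitem{BPO} R.E.~Behrend, P.A.~Pearce, D.L.~O'Brien, {\em Interaction-round-a-face models with fixed boundary conditions: the ABF fusion hierarchy}, J.~Stat.~Phys. {\bf 84} (1996) 1.
\bibitem{MDPR} A.~Morin-Duchesne, P.A.~Pearce, J.~Rasmussen, {\em Fusion hierarchies, $T$-systems and $Y$-systems of logarithmic minimal models}, J.~Stat.~Mech. (2014) P05012.
\bibitem{CYSW} J.~Cao, W.-L.~Yang, K.~Shi, Y.~Wang, {\em Off-diagonal Bethe ansatz solutions of the anisotropic spin-$\frac12$ chains with arbitrary boundary fields}, Nucl.~Phys.~B {\bf 877} (2013) 152.
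\bibitem{KMN} N.~Kitanine, J.-M.~Maillet, G.~Niccoli, {\em Open spin chains with generic integrable boundaries: Baxter equation and Bethe ansatz completeness from SOV}, arXiv:1401.4901.
\bibitem{Sklyanin} E.K.~Sklyanin, {\em Boundary conditions for integrable quantum systems}, J.~Phys.~A {\bf 21} (1988) 2375.
\bibitem{MDSA} A.~Morin-Duchesne, Y.~Saint-Aubin, {\em The Jordan structure of two dimensional loop models}, arXiv:1101.2885.
\bibitem{RSA} D.~Ridout, Y.~Saint-Aubin, {\em Standard modules, induction and the structure of the Temperley--Lieb algebra}, Adv.~Theor.~Math.~Phys. {\bf 18} (2014) 957.
\end{thebibliography}

\end{document}
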